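\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\re}{Re}

\title{Load balancing across large flexible server pools:\\
A short proof of instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a many-server system whose customer types and server pools form
a tree, operating under the \emph{Longest-Queue Freest-Server} rule. Arrival
rates and pool sizes are of order $r$. Stolyar and Yudovina showed that the
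equilibrium point of an underloaded system may be linearly unstable, and that
the diffusion-scaled stationary distributions then escape to infinity as
$r\to\infty$.

(a) We prove their theorem directly from the stationarity equation, using two
explicit test functions and no fluid or diffusion limit. The proof removes the
hypothesis on imaginary eigenvalues, and shows that the probability of being
within $K\sqrt r$ of equilibrium is $O(\log K/\log r)$. (b) The same argument
gives escape to infinity in the Halfin--Whitt regime. (c) Its ingredients also
give a short proof of tightness when service rates depend only on the pool.
\end{abstract}

\section{Introduction}

In a service system with several types of customers and several pools of
servers, an obvious way to share the work is to send each arrival to the least
loaded pool that can serve it, and each freed server to the longest queue that
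it can serve. This is the \emph{Longest-Queue Freest-Server} rule (LQFS-LB).
Suppose that the permitted type--pool pairs form a tree, and that arrival rates
and pool sizes are of order $r$. One would expect the stationary system to stay
within $O(\sqrt r)$ of the equilibrium point, at which all pools have the same
load.

Stolyar and Yudovina \cite{SY} discovered that this can fail completely; see
also \cite{Y}. Near equilibrium the fluid dynamics of an underloaded system are
linear, and their matrix $A_u$ can have an eigenvalue with positive real part.
If it does, and no eigenvalue is purely imaginary, then every
$O(\sqrt r)$-neighborhood of equilibrium has vanishing stationary probability
\cite[Theorem~6.2]{SY}. This \emph{evanescence} theorem is our subject. For a
priority rule that behaves better see \cite{SY2}, and for later stability
results see \cite{HAP}.

The proof in \cite{SY}, which is the only one we know of, rests on the diffusion
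limit and state space collapse theorems of Gurvich and Whitt \cite{GW}. These
concern critical load, and have to be carried over to underload. One then
studies the limiting diffusion relative to its stable subspace, and transfers
the conclusions to limit points of the stationary distributions on a
compactified space.

We show that none of this is needed. We work with a fixed large $r$ and with
the generator $L$ of the Markov chain. One computation gives
\[
LU\le CU-2\sqrt r\,D
\]
near equilibrium, where $U$ is a quadratic measure of the scaled distance to
equilibrium and $D$ measures the imbalance between pools. The second term makes
$D$ negligible in steady state. The first says that $\log U$ has drift bounded
above. An unstable eigenvector supplies a bounded function $f$ whose drift is
positive, up to negligible errors. The theorem follows by writing the
stationarity equation for the positive part of $1+f-\varepsilon\log U$. This
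needs no control of the system far from equilibrium, and no information about
the other eigenvalues.

The general devices have earlier sources. Obtaining steady-state collapse from
a drift inequality is the method of Eryilmaz and Srikant \cite{ES}.
Lemma~\ref{lem-positive} is a discrete form of Kato's inequality, and a variant
of the truncation of Lyapunov functions in \cite{GZ,GS} and
\cite[Section~7.2]{SY}. Negative powers of a distance are classical test
functions for instability \cite{K}. For the exclusion of unstable equilibria by
small-noise invariant measures in other settings, see \cite{FP,A}. What we add
is the pair of test functions that makes these devices suffice for LQFS-LB.

Section~\ref{sec-model} describes the model. Section~\ref{sec-examples} gives
unstable systems whose eigenvectors can be checked by hand.
Section~\ref{sec-under} contains the entire proof of the evanescence theorem,
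and depends only on Section~\ref{sec-model}. Section~\ref{sec-hw} applies the
same ideas in the Halfin--Whitt regime. We do not revisit the fluid stability
results of \cite{SY}, or their interchange of limits.

\section{Model}\label{sec-model}

\subsection{The system and its equilibrium point}

The setting is that of \cite{SY}. There are $I$ customer types, indexed by $i$,
and $J$ server pools, indexed by $j$. In the $r$th system pool $j$ has
$r\beta_j$ servers, and type $i$ has Poisson arrivals of rate
$\lambda_i^r=r\lambda_i+\sqrt r\,l_i$. Here $\beta_j,\lambda_i>0$ and
$l_i\in\BR$ are fixed. The permitted pairs $(ij)$ are the edges $\CE$ of a tree
whose vertices are the types and the pools. We write $\CS(i)$ and $\CC(j)$ for
the sets of neighbors of $i$ and $j$; sums over pairs run over $\CE$. Service on
edge $(ij)$ takes an exponential time of rate $\mu_{ij}>0$, and there is no
abandonment.

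The \emph{static planning problem} is to split each $\lambda_i$ into flows
$\lambda_{ij}\ge0$ so as to minimize the largest pool load. The
\emph{complete resource pooling} condition of \cite{SY} says that the solution
is unique and uses every edge of the tree. It then gives all pools the same load
$\rho$, so that, with $\psi^*_{ij}=\lambda_{ij}/\mu_{ij}$,
\begin{equation}\label{eq-equilibrium}
\lambda_{ij}>0,\qquad \sum_j\lambda_{ij}=\lambda_i,\qquad
\sum_i\psi^*_{ij}=\rho\beta_j .
\end{equation}
We use only \eqref{eq-equilibrium}. The vector $\psi^*$ is the
\emph{equilibrium point}. The system is \emph{underloaded} if $\rho<1$ (in which
case \cite{SY} takes $l=0$), and \emph{critically loaded} if $\rho=1$.

We need two facts about trees, both immediate by removing leaves one at a time.
First, any prescribed type sums $\sum_jz_{ij}$ and pool sums $\sum_iz_{ij}$ with
the same total belong to exactly one $z\in\BR^{\CE}$, which depends linearly on
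them. Second, there are positive numbers $\nu_i,\alpha_j$ with
\begin{equation}\label{eq-dual}
\nu_i\mu_{ij}=\alpha_j/\beta_j,\qquad (ij)\in\CE .
\end{equation}

For $y\in\BR^I$, let $My\in\BR^{\CE}$ have type sums $y_i$ and pool sums
$\eta\beta_j$, where $\eta=\sum_iy_i/\sum_j\beta_j$. The matrix $A_u$ is
defined by
\[
(A_uy)_i=-\sum_j\mu_{ij}(My)_{ij}.
\]

\subsection{The load balancing rule (LQFS-LB)}

The state consists of the numbers $\Psi_{ij}$ of type $i$ customers in service
in pool $j$, and the queue lengths $Q_i$. The load of pool $j$ is
$\sum_i\Psi_{ij}/(r\beta_j)$.

\emph{Routing.} A type $i$ arrival enters a least loaded pool of $\CS(i)$. If
all these pools are full, it joins queue $i$.

\emph{Scheduling.} A server of pool $j$ that completes a service takes a
customer from a longest queue of $\CC(j)$. If all these queues are empty, it
becomes idle.

Any Markovian rule may be used for ties. Note that $Q_i>0$ only if every pool
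of $\CS(i)$ is full.

\subsection{Notation}

We suppress the index $r$ and use the diffusion-scaled variables
\[
z_{ij}=\frac{\Psi_{ij}-r\psi^*_{ij}}{\sqrt r},\qquad
q_i=\frac{Q_i}{\sqrt r},\qquad
x_i=q_i+\sum_jz_{ij},\qquad
u_j=\frac1{\beta_j}\sum_iz_{ij}.
\]
Thus pool $j$ has load $\rho+u_j/\sqrt r$, and completions on edge $(ij)$ occur
at rate $r\lambda_{ij}+\sqrt r\,\mu_{ij}z_{ij}$. The total jump rate is $O(r)$,
uniformly over states.

The generator of the chain is $L$. The symbols $\BP$ and $\BE$ refer to any
stationary distribution, and $\BE[X;B]=\BE[X\one_B]$. Throughout, $r$ is
sufficiently large. The positive constants $C,c$, and those implied by
$O(\cdot)$, may change from line to line. They depend only on the fixed system
parameters (and, in Section~\ref{sec-tight}, on $\theta$).

\section{Local instability examples}\label{sec-examples}

Suppose that complex numbers $\kappa,w_i,v_j$ satisfy
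\begin{equation}\label{eq-eigen}
w_i(\kappa+\mu_{ij})=v_j\quad\text{for }(ij)\in\CE,\qquad
\sum_j\beta_jv_j=0 .
\end{equation}
Then the row vector $w$ satisfies $wA_u=\kappa w$, since for every $y$
\[
\kappa wy-wA_uy=\sum_{ij}w_i(\kappa+\mu_{ij})(My)_{ij}
=\eta\sum_j\beta_jv_j=0 .
\]

\emph{Example} 1. We use the tree of the first example in
\cite[Section~5]{SY}, with different numbers. There are three types and four
pools, type $i$ is joined to pools $i$ and $i+1$, and
\[
\mu_{ii}=1,\qquad \mu_{i,i+1}=35,\qquad \beta=(180,4,1,2).
\]
Let $\kappa=1-8\ii$, where $\ii^2=-1$. Then $(\kappa+35)/(\kappa+1)=2+4\ii$.
Take for $v$ the successive powers of this number,
\[
v=(1,\ 2+4\ii,\ -12+16\ii,\ -88-16\ii),
\]
and put $w_i=v_i/(\kappa+1)$. Then \eqref{eq-eigen} holds, so $A_u$ has an
eigenvalue with real part $1$.

\emph{Example} 2. In critical load we will also want $\sum_iw_i=0$. Attach to
the four pools of Example~1, respectively, $179$, $3$, $0$ and $2$ new types, as
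leaves served at rate $1$. Every type $i$ is now served at rate $1$ by exactly
one pool $j$; put $w_i=v_j/(\kappa+1)$. Then \eqref{eq-eigen} still holds. Since
pool $j$ serves exactly $\beta_j$ types at rate $1$, we have
$\sum_iw_i=\sum_j\beta_jv_j/(\kappa+1)=0$.

Both examples can be given any load $\rho\in(0,1]$: choose positive
$\psi^*_{ij}$ with pool sums $\rho\beta_j$, and set
$\lambda_i=\sum_j\mu_{ij}\psi^*_{ij}$. Complete resource pooling holds. Indeed,
by \eqref{eq-dual} the pool loads $\rho_j$ of any splitting satisfy
$\sum_j\alpha_j\rho_j=\sum_i\nu_i\lambda_i=\rho\sum_j\alpha_j$. So an optimal
splitting has all $\rho_j=\rho$, which determines its flows leaf by leaf.

\section{Underloaded system. Evanescence of stationary distributions}
\label{sec-under}

\begin{theorem}\label{th-main}
Let $\rho<1$, and let $A_u$ have an eigenvalue with positive real part. Then,
for all large $r$ and all $K\ge3$,
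\[
\BP\{|z|\le K\}\le C\,\frac{\log K}{\log r}.
\]
In particular, $\BP\{|z|\le K\}\to0$ as $r\to\infty$, for every fixed $K$.
\end{theorem}

The last assertion is \cite[Theorem~6.2]{SY}, without the assumption that $A_u$
has no purely imaginary eigenvalues. The proof uses two lemmas. We state them
for $\rho\le1$, since they serve again in Section~\ref{sec-hw}.

\subsection{Two auxiliary results}

\begin{lemma}\label{lem-positive}
If a function $G$ of the state is bounded above, then $\BE[LG;\,G>0]\le0$.
\end{lemma}

\begin{proof}
The function $G^+=\max\{G,0\}$ and the total jump rate are bounded, so
$\BE[LG^+]=0$. At a state where $G>0$ we have $LG^+\ge LG$, because $G^+\ge G$
with equality at that state. At every other state $LG^+\ge0$.
\end{proof}

Define
\[
U=1+|x|^2+|q|^2+\sum_j\beta_ju_j^2,\qquad R=r^{1/4}.
\]
Since $z$ is a linear function of its type sums $x_i-q_i$ and pool sums
$\beta_ju_j$, we have $|z|^2\le CU$. If $\rho<1$, a full pool has
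$u_j=(1-\rho)\sqrt r$; so on $\{U<R\}$ no pool is full, and $q=0$. Next, define
\[
a_i=q_i+\min_{j\in\CS(i)}u_j,\qquad
b_j=u_j+\max_{i\in\CC(j)}q_i,\qquad
D=\sum_{ij}\lambda_{ij}(b_j-a_i).
\]
On each edge, $b_j-a_i$ is the sum of the nonnegative terms
$u_j-\min_{\CS(i)}u$ and $\max_{\CC(j)}q-q_i$. Hence $D\ge0$, and each of these
terms is at most $CD$. As the tree is connected,
\begin{equation}\label{eq-imbalance}
|u_j-u_{j'}|\le CD,\qquad |q_i-q_{i'}|\le CD\qquad\text{for all }i,i',j,j'.
\end{equation}

\begin{lemma}\label{lem-drift}
On the set $\{U<R\}$,
\begin{align}
LU&\le CU-2\sqrt r\,D,\label{eq-LU}\\
Lx&=l+A_u(x-q)+O(D).\label{eq-Lx}
\end{align}
\end{lemma}

\begin{proof}
A type $i$ arrival raises $x_i$ by $1/\sqrt r$. If it enters pool $j$, then
$q_i=0$ and $u_j=a_i$, and $u_j$ rises by $1/(\beta_j\sqrt r)$. If it queues,
then $\rho=1$ and $u=0$ on $\CS(i)$, so $q_i=a_i$, and $q_i$ rises by
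$1/\sqrt r$. Either way, $U$ changes by $2(x_i+a_i)/\sqrt r+O(1/r)$.

A completion on edge $(ij)$ lowers $x_i$ by $1/\sqrt r$. If the server becomes
idle, then $u_j=b_j$, and $u_j$ falls by $1/(\beta_j\sqrt r)$. Otherwise
$\rho=1$, $u_j$ stays at $0$, and a coordinate of $q$ equal to $b_j$ falls by
$1/\sqrt r$. Either way, $U$ changes by $-2(x_i+b_j)/\sqrt r+O(1/r)$.

Multiplying by the rates and using $\lambda_i=\sum_j\lambda_{ij}$, we get
\[
LU=-2\sqrt r\,D+2\sum_il_i(x_i+a_i)-2\sum_{ij}\mu_{ij}z_{ij}(x_i+b_j)+O(1).
\]
All of $x_i,a_i,b_j,z_{ij}$ are $O(\sqrt U)$, so \eqref{eq-LU} follows.

Similarly, $Lx_i=l_i-\sum_j\mu_{ij}z_{ij}$. The vector $z-M(x-q)$ has type sums
$0$ and pool sums $\beta_j(u_j-\bar u)$, where
$\bar u=\sum_j\beta_ju_j/\sum_j\beta_j$. By \eqref{eq-imbalance} this vector is
$O(D)$, which gives \eqref{eq-Lx}.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

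\emph{Step} 1: \emph{The imbalance is small.} Apply Lemma~\ref{lem-positive} to
$G=R-U$. By \eqref{eq-LU} we get $2\sqrt r\,\BE[D;\,U<R]\le CR$, that is,
\begin{equation}\label{eq-collapse}
\BE[D;\,U<R]\le Cr^{-1/4}.
\end{equation}

\emph{Step} 2: \emph{A bounded function with positive drift.} Take a complex
row vector $w\ne0$ with $wA_u=\kappa w$ and $\re\kappa>0$. Scale it so that
$\sigma:=\sum_i\lambda_i|w_i|^2$ equals $(\re\kappa)/5$, and put
$\xi=w(x+l/\kappa)$. In this step we work on $\{U<R\}$. There $wq=0$, so
\eqref{eq-Lx} gives
\begin{equation}\label{eq-Lxi}
L\xi=\kappa\xi+O(D).
\end{equation}
For $0<p\le1$, let
\[
f(\xi)=\phi(s),\qquad s=|\xi|^2,\qquad \phi(s)=1-(1+s)^{-p}.
\]
Then $0\le f<1$. As a function on $\mathbb C=\BR^2$, $f$ has derivatives of
orders one to three bounded uniformly in $p$. Its derivatives along a vector
$v\in\mathbb C$ are
\[
\partial_vf=2\phi'(s)\re(\bar\xi v),\qquad
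\partial_v^2f=2\phi'(s)|v|^2+4\phi''(s)\bigl(\re(\bar\xi v)\bigr)^2
\ge(2-8s)\phi'(s)|v|^2,
\]
where we used $-2\phi'\le\phi''\le0$. The variable $\xi$ jumps by
$\pm w_i/\sqrt r$, each sign at rate $r\lambda_i+O(\sqrt{rU})$, and
$\sqrt{U/r}\le r^{-3/8}$. Taylor's formula and \eqref{eq-Lxi} therefore give
\begin{align}
Lf&=\partial_{\kappa\xi}f+\sum_i\lambda_i\partial_{w_i}^2f+O(D+r^{-3/8})
\notag\\
&\ge\bigl(10\sigma s+\sigma(2-8s)\bigr)\phi'(s)-C(D+r^{-3/8})\notag\\
&=2\sigma p\,(1+s)^{-p}-C(D+r^{-3/8}).\label{eq-Lf}
\end{align}

\emph{Step} 3: \emph{Localization.} Now take
\[
G=1+f(\xi)-\frac{2\log U}{\log R}.
\]
Since $0\le f<1$,
\[
\{U<\sqrt R\}\subseteq\{G>0\}\subseteq\{U<R\}.
\]
On $\{U<R\}$, concavity of the logarithm and \eqref{eq-LU} give
$L\log U\le LU/U\le C$. So, by \eqref{eq-Lf},
\[
LG\ge2\sigma p\,(1+s)^{-p}-CD-\frac C{\log r}\qquad\text{on }\{G>0\}.
\]
Lemma~\ref{lem-positive} and \eqref{eq-collapse} now yield
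\[
p\,\BE\bigl[(1+s)^{-p};\,U<\sqrt R\,\bigr]\le\frac C{\log r}.
\]
Given $3\le K<\sqrt R$, choose $p=1/\log K$. On $\{U\le K\}$ we have
$1+s\le CK$, and hence $(1+s)^{-p}\ge c$. Therefore
\begin{equation}\label{eq-escape}
\BP\{U\le K\}\le C\,\frac{\log K}{\log r}.
\end{equation}
For $K\ge\sqrt R=r^{1/8}$ this bound is trivial, so it holds for all $K\ge3$.

The theorem is likewise trivial for $K\ge r^{1/8}$. For smaller $K$, the
condition $|z|\le K$ implies that no pool is full, so $q=0$ and $U\le CK^2$.
Applying \eqref{eq-escape} with $CK^2$ in place of $K$ completes the proof.
\qed

\section{Critically loaded system in the Halfin--Whitt regime}\label{sec-hw}

In this section $\rho=1$, and the spare capacity
$\gamma:=-\sum_i\nu_il_i/\sum_j\alpha_j$ is positive. Note that $u_j\le0$ in
every state, and $q_iu_j=0$ on every edge.

\subsection{Evanescence}

\begin{theorem}\label{th-hw}
Suppose that $wA_u=\kappa w$, where $w\ne0$, $\re\kappa>0$ and $\sum_iw_i=0$
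(as in Example~2). Then $\BP\{|x|\le K\}\to0$ as $r\to\infty$, for every $K$.
\end{theorem}

\begin{proof}
The proof of \eqref{eq-escape} used $\rho<1$ only to discard the term $wq$ in
\eqref{eq-Lxi}. Here $\sum_iw_i=0$ and \eqref{eq-imbalance} give $wq=O(D)$. So
\eqref{eq-Lxi} and \eqref{eq-escape} remain true.

In steady state each type leaves at the rate at which it arrives (let
$n\to\infty$ in $\BE[L\min\{x_i,n\}]=0$). That is,
$\sum_j\mu_{ij}\BE z_{ij}=l_i$. Multiplying by $\nu_i$ and summing, we obtain
$\sum_j\alpha_j\BE|u_j|=\gamma\sum_j\alpha_j$, so $\BE|u|\le C$. Also
$\sum_iq_i=\sum_ix_i-\sum_j\beta_ju_j$, so $U\le C(1+|x|^2+|u|^2)$. Hence, for
$N\ge\max\{K,3\}$,
\[
\BP\{|x|\le K\}\le\BP\{|u|>N\}+\BP\{U\le CN^2\}
\le\frac CN+C\,\frac{\log N}{\log r}.
\]
Take $N=\log r$.
\end{proof}

\begin{remark}
Let $\pi$ be the orthogonal projection along $\one=(1,\dots,1)^\dagger$. In
\cite[Theorem~7.3]{SY}, $\one$ is a right eigenvector of $A_u$, and $\pi A_u$
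has an eigenvalue $\kappa$ with $\re\kappa>0$. If $w\pi A_u=\kappa w$, then
$\kappa w\one=w\pi A_u\one=0$. So $w\one=0$, $w\pi=w$ and $wA_u=\kappa w$. Thus
Theorem~\ref{th-hw} contains the assertion made there about $x$. We do not treat
the accompanying assertion about $x-q$, which can be bounded while the queues
are not.
\end{remark}

\subsection{Tightness for pool-dependent service rates}\label{sec-tight}

The following Lyapunov function is that of \cite[Theorem~7.4]{SY}. The
inequality $a_i\le b_j$ replaces the comparison with an artificial scheduling
rule used there.

\begin{theorem}\label{th-tight}
Let $\mu_{ij}=\mu_j$ for all $(ij)\in\CE$. For every real $\theta<\gamma$, the
function
\[
F=\sum_ie^{\theta q_i}+\sum_j\beta_je^{\theta u_j}
\]
satisfies $\limsup_r\BE F<\infty$.
\end{theorem}

\begin{proof}
Assume $\theta\ne0$. Here all $\nu_i$ are equal, so
$\sum_il_i=-\gamma\sum_j\beta_j\mu_j$. Hence there are flows $\lambda^r_{ij}$
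with type sums $\lambda^r_i$ and pool sums $(r-\gamma\sqrt r)\beta_j\mu_j$, and
$\lambda^r_{ij}/r\to\lambda_{ij}>0$. The completion rate in pool $j$ is
$k_j\sum_i\lambda^r_{ij}$, where
\[
k_j=1+\frac{u_j+\gamma}{\sqrt r-\gamma},\qquad 0\le k_j\le1+o(1).
\]

Since $\rho=1$, the description of the jumps in the proof of
Lemma~\ref{lem-drift} holds in every state. A type $i$ arrival raises a
coordinate of $(q,u)$ equal to $a_i$, and a completion in pool $j$ lowers one
equal to $b_j$. A positive coordinate must be a queue. By Taylor's formula these
jumps change $F$ by at most
\[
\frac{\theta e^{\theta a_i}}{\sqrt r}+\frac{h(a_i)}r
\qquad\text{and}\qquad
-\frac{\theta e^{\theta b_j}}{\sqrt r}+\frac{h(b_j)}r,
\]
respectively, where $h(t)=(\theta^2/2+o(1))e^{\theta t}$ for $t>0$ and
$h(t)=Ce^{\theta t}$ for $t\le0$. The $o(1)$ terms are uniform over states. Thus
$LF\le\sum_{ij}(\lambda^r_{ij}/r)T_{ij}$ where, because $a_i\le b_j$,
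\[
T_{ij}=-\sqrt r\,|\theta|\,\bigl|e^{\theta a_i}-e^{\theta b_j}\bigr|
+h(a_i)+k_jh(b_j)-\frac{\theta(u_j+\gamma)}{1-\gamma/\sqrt r}\,e^{\theta b_j}.
\]
Recall that either $u_j=0\le b_j$, or $b_j=u_j<0$.

\emph{Case $\theta>0$.} Drop the first term. As $|u_j|e^{\theta b_j}$ is bounded
and $a_i\le b_j$,
\[
T_{ij}\le C+\bigl(\theta^2-\theta\gamma+o(1)\bigr)e^{\theta b_j}
\le C-ce^{\theta b_j}.
\]
Moreover, $e^{\theta q_i}\le1+e^{\theta b_j}$ on each edge, and
$e^{\theta u_j}\le1$.

\emph{Case $\theta<0$.} We have
$h(a_i)\le Ce^{\theta b_j}+C|e^{\theta a_i}-e^{\theta b_j}|$, and the first term
of $T_{ij}$ absorbs the second summand. So
\[
T_{ij}\le\bigl(C-|\theta u_j|\bigr)e^{\theta b_j}\le C'-e^{\theta u_j}
\]
for a constant $C'$. Moreover, $e^{\theta q_i}\le1$.

In both cases $LF\le C-cF$. Lemma~\ref{lem-positive} with $G=n-F$ gives
$\BE[F;\,F<n]\le C/c$, and we let $n\to\infty$.
\end{proof}

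\begin{remark}
The range printed in \cite[Theorem~7.4]{SY} is $\theta<\theta_0$, with a
constant $\theta_0\le1$ that does not involve $\gamma$. The drift estimate in
its proof yields $\theta<\gamma\theta_0$, which Theorem~\ref{th-tight} covers.
The factor $\gamma$ cannot be omitted. For $I=J=1$ the queue length has a
geometric tail with ratio $1-\gamma/\sqrt r$, so $\BE F=\infty$ when
$\theta>\gamma$ and $r$ is large.
\end{remark}

\end{document}
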